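\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\mathrel{\epsilon}}
\newcommand{\olp}{\between}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\abort}{\mathsf{abort}}
\newcommand{\eq}{\mathsf{eq}}

\title{Servers as Simulations:\\
  a Short Proof of the Hancock--Hyvernat Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hancock and Hyvernat showed that interaction structures and general
simulations form a category dual to that of generated basic topologies.

We derive this theorem from a single lemma. The idea is that an invariant
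maintained by a server is itself a simulation, whose target has one state and
no commands. Sambin's compatibility rule then becomes a case of the fact that
simulations preserve covers, and continuity for the interior operator becomes
a case of the fact that simulations compose. The proof is constructive and
predicative, and needs propositional equality only for identity morphisms.
\end{abstract}

\section{Introduction, framework and notation}

A program component offers one interface and relies on another. At the bottom
of a stack of components sits one that relies on nothing: a server. One may as
well say that a server also relies on an interface, namely an interface with
no commands. We use this convention to shorten the proof of the main theorem
of Hancock and Hyvernat~\cite{HH}.

They model interfaces by \emph{interaction structures} and components by
\emph{general simulations}. Their theorem identifies the resulting category,
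up to the direction of arrows, with the category of generated basic topologies
and continuous relations in the sense of Sambin~\cite{Sambin}. Each
interaction structure determines a closure operator $\A$ and an interior
operator $\J$, and the substance of the theorem lies in three facts:
\begin{itemize}
\item[(a)] $\A$ and $\J$ are compatible;
\item[(b)] a relation is a simulation iff it satisfies the continuity
  condition for $\A$;
\item[(c)] a simulation also satisfies the continuity condition for $\J$.
\end{itemize}

In \cite{HH} each fact has its own argument. Fact (a) comes from a recursive
execution function, (b) from an induction on client programs, and (c) from a
coinduction whose step calls the execution function. The Agda development
accompanying \cite{Hyvernat} also proves the execution formula by a recursion
of its own.

The shortest route we know through the later literature again has three
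parts. Ciraulo, Maietti and Sambin \cite[\S2.2]{CMS} prove (b), for axiom
sets, by induction. Following Martin-L\"of and Sambin, one shows separately
that $\J$ is compatible with $\A$, and that it is the greatest such interior
operator \cite[\S5]{CS12}. Finally one shows that this maximality makes the
continuity condition for $\J$ redundant; see \cite{CS18} and
\cite[Corollary~2.27]{KS}.

Here only (b) needs an argument. Once invariants are seen to be simulations,
(a) is (b) for one particular target, and (c) follows by composing two
simulations. No execution function is defined, and the greatest compatible
interior operator plays no part.

The closest earlier idea is due to Ciraulo and Vickers~\cite{CV}, who
represent formal closed subsets by suplattice maps into truth values. In that
language the continuity condition for $\J$ is a statement about composition;
see also~\cite{CKM}. There, compatibility is the hypothesis which makes these
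maps well defined. Our contribution is to make the identification on the
generators, where it holds by definition, and to \emph{deduce} compatibility
from it. The induction in (b) is the known one. For the converse half of (b)
we replace the argument of \cite{HH} by one that avoids equality.

\subsection{Plan of the paper}

Section~\ref{sec:IS} defines the objects, and section~\ref{sec:sim} treats the
morphisms and contains the lemma. The theorem is stated and proved in
section~\ref{sec:top}, as proposition~\ref{prop:main}.
Section~\ref{sec:pres} checks that our definitions agree with the other forms
in which they are given. No proof relies on a cited result.

\subsection{Framework and notation}

We work, as in \cite{HH}, in Martin-L\"of's type theory with inductive and
coinductive families, reading $\forall$ and $\exists$ as $\Pi$ and $\Sigma$.
A subset $U\sub S$ is a predicate on $S$, and $s\eps U$ means $U(s)$. We write
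$U\olp V$ if some element lies in both $U$ and $V$. An equation between
subsets abbreviates two inclusions. Statements about all subsets are
schematic.

For a relation $R\sub S\times S'$ we write $R^\sim$ for the converse, and put
\[
  R(s)=\{s'\mid (s,s')\eps R\},\qquad R(U)=\bigcup_{s\eps U}R(s).
\]
Composition of relations is given by $(R\seq Q)(s)=Q(R(s))$, so that
$(R\seq Q)(U)=Q(R(U))$. The identity relation is $\eq$. Operators on subsets
are composed by juxtaposition and compared pointwise.

\section{Interaction structures}\label{sec:IS}

The following structure goes back to Petersson and Synek~\cite{PS}.

\begin{defn}
An \emph{interaction structure} $w$ on a set $S$ of states consists of a set
$A(s)$ of commands for each $s\in S$, a set $D(s,a)$ of responses for each
$a\in A(s)$, and a next state $s[a/d]\in S$ for each $d\in D(s,a)$.
\begin{itemize}
\item $X\sub S$ is \emph{saturated} if, for all $s$ and $a\in A(s)$,
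  \[ \big((\forall d)\ s[a/d]\eps X\big)\ \Rightarrow\ s\eps X. \]
\item $Z\sub S$ is an \emph{invariant} if, for all $s$ and $a\in A(s)$,
  \[ s\eps Z\ \Rightarrow\ (\exists d)\ s[a/d]\eps Z. \]
\end{itemize}
\end{defn}

\begin{defn}\label{def:AJ}
$\A_w(U)$ is defined inductively as the least saturated subset containing
$U$, and $\J_w(V)$ coinductively as the greatest invariant contained in $V$.
\end{defn}

In the notation of \cite{HH}, these operators are $(w^\circ)^*$ and
$(w^\bullet)^\infty$. We abbreviate $\A_{w_h}$ to $\A_h$, and so on, and drop
the subscript when we can. Since $\A(V)$ is saturated and $\J(U)$ is an
invariant, the definition gives
\begin{align*}
  U&\sub\A(U), & U\sub\A(V)\ &\Rightarrow\ \A(U)\sub\A(V),\\
  \J(U)&\sub U, & \J(U)\sub V\ &\Rightarrow\ \J(U)\sub\J(V).
\end{align*}
The first line says that $\A$ is a \emph{closure operator}, the second that
$\J$ is an \emph{interior operator}. In particular both are monotone.

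\section{Simulations}\label{sec:sim}

\subsection{General simulations}

A simulation answers a high-level command by interacting at the low level
until it reaches a state that represents some response.

\begin{defn}
Let $w_h$ and $w_l$ be interaction structures on $S_h$ and $S_l$. A relation
$R\sub S_h\times S_l$ is a \emph{(general) simulation} $w_h\to w_l$ if
\begin{equation}\label{eq:sim}
  R(s)\ \sub\ \A_l\Big(\bigcup_{d\in D_h(s,a)}R(s[a/d])\Big)
  \qquad\text{for all $s\in S_h$, $a\in A_h(s)$.}
\end{equation}
For simulations $R,R':w_h\to w_l$, write $R\sqsubseteq R'$ if
$\A_l R(s)\sub\A_l R'(s)$ for all $s$. Write $R\approx R'$ if
$R\sqsubseteq R'$ and $R'\sqsubseteq R$.
\end{defn}

\begin{lem}\label{lem:key}
A relation $R\sub S_h\times S_l$ is a simulation $w_h\to w_l$ iff
\begin{equation}\label{eq:cov}
  R\A_h\ \sub\ \A_l R.
\end{equation}
\end{lem}

\begin{proof}
Assume (\ref{eq:sim}), fix $U\sub S_h$, and put
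$X=\{s\mid R(s)\sub\A_l R(U)\}$. Then $U\sub X$. Also $X$ is saturated: if
$s[a/d]\eps X$ for all $d$, then
\[
  R(s)\ \sub\ \A_l\Big(\bigcup_d R(s[a/d])\Big)\ \sub\ \A_l R(U).
\]
Hence $\A_h(U)\sub X$, which is (\ref{eq:cov}).

Assume (\ref{eq:cov}), fix $s$ and $a$, and put $W=\bigcup_d R(s[a/d])$ and
$U=\{s'\mid R(s')\sub W\}$. Every $s[a/d]$ lies in $U$, so $s\eps\A_h(U)$.
As $R(U)\sub W$, we get
\[
  R(s)\ \sub\ R\A_h(U)\ \sub\ \A_l R(U)\ \sub\ \A_l(W). \qedhere
\]
\end{proof}

\begin{remark}
The first half is the induction of \cite[Lemma~5.3]{HH} and
\cite[\S2.2]{CMS}. The counterpart of the second half in
\cite[Proposition~6]{HH} takes for $U$ the union of the singletons
$\{s[a/d]\}$, and so needs equality. Our $U$ is the demonic update $[R](W)$ of
the refinement calculus~\cite{BvW}, which does not.
\end{remark}

\begin{cor}\label{cor:cat}
Interaction structures and simulations form a category under composition of
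relations. Composition is monotone for $\sqsubseteq$, hence respects
$\approx$.
\end{cor}

\begin{proof}
The identity satisfies (\ref{eq:cov}) because $\eq(U)=U$. So does the
composite of $R:w_h\to w_m$ and $Q:w_m\to w_l$, because
$QR\A_h\sub Q\A_m R\sub\A_l QR$.

Let $R\sqsubseteq R'$ and $Q\sqsubseteq Q'$. For $t\eps U$ we have
$Q(t)\sub\A_l Q'(t)\sub\A_l Q'(U)$, so $\A_l Q\sub\A_l Q'$. Thus
\[
  QR(s)\ \sub\ Q\A_m R'(s)\ \sub\ \A_l QR'(s)\ \sub\ \A_l Q'R'(s),
\]
and $R\seq Q\sqsubseteq R'\seq Q'$ follows since $\A_l$ is a closure operator.
\end{proof}

\subsection{Servers as simulations}

Let $\abort$ be the interaction structure on $\{*\}$ with no commands. Every
subset of $\{*\}$ is saturated, so $\A_{\abort}$ is the identity. A subset of
$\{*\}$ is just a proposition, with implication for inclusion and $\exists$
for union.

A subset $Z\sub S$ can be read as a relation $\widehat Z=Z\times\{*\}$. For
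$U\sub S$ and any relation $R$ into $S$, the definitions of image and
composition give
\[
  \widehat Z(s)=(s\eps Z),\qquad
  \widehat Z(U)=(U\olp Z),\qquad
  R\seq\widehat Z=\widehat{R^\sim(Z)}.
\]
Condition (\ref{eq:sim}) for $\widehat Z$ therefore reads
``$s\eps Z\Rightarrow(\exists d)\ s[a/d]\eps Z$''. That is,
\begin{equation}\label{eq:server}
  \text{$Z$ is an invariant of $w$}
  \quad\Longleftrightarrow\quad
  \text{$\widehat Z$ is a simulation $w\to\abort$.}
\end{equation}

\section{The link with basic topology}\label{sec:top}

\subsection{Basic topologies and continuity}

We recall Sambin's definitions in the form used in \cite[\S6.1]{HH}.

\begin{defn}
A \emph{basic topology} $(S,\A,\J)$ is a set with a closure operator and an
interior operator that are \emph{compatible}: for all $U,V\sub S$,
\[
  \A(U)\olp\J(V)\ \Rightarrow\ U\olp\J(V).
\]
It is \emph{generated} if it is given as $(S,\A_w,\J_w)$ for an interaction
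structure $w$.
\end{defn}

\begin{defn}
A relation $T\sub S_1\times S_2$ is \emph{continuous} from $(S_1,\A_1,\J_1)$
to $(S_2,\A_2,\J_2)$ if
\[
  T^\sim\A_2\sub\A_1T^\sim\qquad\text{and}\qquad T\J_1\sub\J_2T.
\]
Two such relations $T$ and $T'$ are \emph{topologically equal} if
$\A_1T^\sim(s)=\A_1{T'}^\sim(s)$ for all $s\in S_2$.
\end{defn}

\subsection{The correspondence}

\begin{prop}[the theorem of Hancock and Hyvernat]\label{prop:main}
\leavevmode
\begin{enumerate}
\item For every interaction structure $w$ on $S$, the triple $(S,\A_w,\J_w)$
  is a basic topology.
\item A relation $R\sub S_h\times S_l$ is a simulation $w_h\to w_l$ iff
  $R^\sim$ is continuous from $(S_l,\A_l,\J_l)$ to $(S_h,\A_h,\J_h)$.
\item The assignments $w\mapsto(S,\A_w,\J_w)$ and $R\mapsto R^\sim$ form a
  dual equivalence between interaction structures, with simulations modulo
  $\approx$, and generated basic topologies, with continuous relations modulo
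  topological equality.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{1.} Let $Z=\J(V)$. By (\ref{eq:server}), $\widehat Z$ is a simulation
into $\abort$, so lemma~\ref{lem:key} gives
$\widehat Z\A(U)\sub\widehat Z(U)$. This says that $\A(U)\olp Z$ implies
$U\olp Z$.

\smallskip
\textit{2.} Continuity of $R^\sim$ consists of (\ref{eq:cov}) and
$R^\sim\J_l\sub\J_hR^\sim$. By lemma~\ref{lem:key}, it remains to prove the
latter for a simulation $R$. Let $Z=\J_l(V)$. The composite
\[
  w_h\xrightarrow{\ R\ }w_l\xrightarrow{\ \widehat Z\ }\abort
\]
is a simulation, so $R^\sim(Z)$ is an invariant by (\ref{eq:server}). It is
contained in $R^\sim(V)$, hence in $\J_hR^\sim(V)$.

\smallskip
\textit{3.} Corollary~\ref{cor:cat} provides the category. Taking converses is
an involution that fixes identities and reverses composition. By
point~\textit{2} it matches simulations with continuous relations. Finally,
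$R\approx Q$ and topological equality of $R^\sim$ and $Q^\sim$ are the same
condition, namely $\A_lR(s)=\A_lQ(s)$ for all $s$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:cat} and proposition~\ref{prop:main} contain
Propositions~11 and~12 and Lemmas~6.3--6.5 of \cite{HH}. The proof of
Lemma~6.4 there names $R^\sim(V)$ as the invariant. This is a slip, as
$R=\eq$ shows, and $R^\sim\J_l(V)$ should be read in its place.
\end{remark}

\begin{remark}
The intermediate results of the later route come out as consequences. In
lemma~\ref{lem:key}, $\A_l$ can be any closure operator. In an arbitrary basic
topology $(S_l,\A_l,\J_l)$, compatibility says that $\widehat{\J_l(V)}$
satisfies (\ref{eq:cov}), and (\ref{eq:cov}) is stable under composition. So
point~\textit{2} holds even if the topology on $S_l$ is not generated, with
(\ref{eq:sim}) as the definition of simulation. Taking $\A_l=\A_h$ and $R=\eq$
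shows that $\J_h$ contains every interior operator compatible with $\A_h$.
\end{remark}

\section{Other presentations}\label{sec:pres}

The proof is complete. This section translates the definitions, for readers
who start from programs or from axiom sets.

\subsection{Client and server programs}

Besides their fixed-point description, the two operators are given in
\cite[\S4.4]{HH} a representation by programs.

A \emph{client} at $s$ is generated inductively. It is either $\mathsf{exit}$,
or $\mathsf{call}(a,f)$ with $a\in A(s)$ and $f(d)$ a client at $s[a/d]$ for
each $d$. The only trace of $\mathsf{exit}$ is empty, and ends in $s$. A trace
of $\mathsf{call}(a,f)$ is a pair $(d,t)$ with $t$ a trace of $f(d)$, and ends
where $t$ does.

A \emph{server} $k$ at $s$ is coinductive. It unfolds to a pair $(r,k')$,
where $r(a)\in D(s,a)$ and $k'(a)$ is a server at $s[a/r(a)]$ for each $a$.
Traces are finite: a trace of $k$ is either empty, ending in $s$, or a pair
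$(a,t)$ with $t$ a trace of $k'(a)$, ending where $t$ does.

Let $C(U)$ consist of the states that have a client all of whose traces end in
$U$, and define $K(V)$ likewise with servers. These are the subsets
$(w^*)^\circ(U)$ and $((w^\bot)^\infty)^\circ(V)$ of \cite{HH}. The following
verification is essentially that of their Propositions~4 and~5.

\begin{lem}
$C(U)=\A(U)$ and $K(V)=\J(V)$.
\end{lem}

\begin{proof}
The constructor $\mathsf{exit}$ shows that $U\sub C(U)$, and $\mathsf{call}$
shows that $C(U)$ is saturated. Let $X\supseteq U$ be saturated. We show
$s\eps X$ by induction on a client witnessing $s\eps C(U)$. For
$\mathsf{exit}$ we have $s\eps U$. For $\mathsf{call}(a,f)$, each $f(d)$
witnesses $s[a/d]\eps C(U)$, so every $s[a/d]$ lies in $X$, and so does $s$.

The empty trace shows that $K(V)\sub V$. If $k$ witnesses $s\eps K(V)$, then
$k'(a)$ witnesses $s[a/r(a)]\eps K(V)$, so $K(V)$ is an invariant. Let
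$Z\sub V$ be an invariant. From a proof $z$ of $s\eps Z$, invariance yields
responses $r(a)$ and proofs $z'(a)$ of $s[a/r(a)]\eps Z$. Coiteration gives
servers $c(s,z)$ that unfold to
$\big(r,\ \lambda a.\,c(s[a/r(a)],z'(a))\big)$. Every trace of $c(s,z)$ ends in
$Z$, by recursion on the trace: the empty trace ends in $s$, and in a trace
$(a,t)$ the tail $t$ is a trace of $c(s[a/r(a)],z'(a))$. Hence $Z\sub K(V)$.
\end{proof}

In \cite{HH} a general simulation is introduced as a linear simulation of
$w_h$ by $w_l^*$. This means that for $(s,s')\eps R$ and $a\in A_h(s)$ there is
a client at $s'$ each of whose traces ends in $R(s[a/d])$ for some $d$. That
is condition (\ref{eq:sim}), with $C$ written for $\A$.

\subsection{Axiom sets}

Generated topologies are usually presented by an \emph{axiom set}~\cite{CSSV}:
a set $A(s)$ for each $s\in S$, and a subset $B(s,a)\sub S$ for each
$a\in A(s)$. The operators are as in definition~\ref{def:AJ}, where saturation
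now means $B(s,a)\sub X\Rightarrow s\eps X$, and invariance means
$s\eps Z\Rightarrow B(s,a)\olp Z$.

An axiom set gives an interaction structure with
$D(s,a)=(\Sigma s'\in S)\ s'\eps B(s,a)$ and the first projection as next
state. Conversely, with equality available, an interaction structure gives the
axiom set $B(s,a)=\{s'\mid(\exists d)\ s'=s[a/d]\}$. Neither translation changes
the saturated subsets or the invariants, so the same basic topologies are
generated.

\section{Conclusion, and a question}

Of the three facts listed in the introduction, two turn out to be consequences
of the third. The reason can be put in programming terms. The first half of
lemma~\ref{lem:key} compiles a high-level client into a low-level one. When the
low-level interface has no commands, the compiled client can only exit with
its result, so compiling a client amounts to running it. This is (a). A
component placed on top of a server is again a server, and this is (c).

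We have not treated localization and formal points \cite[\S6.3]{HH}, which
concern extra structure on the objects. It would be interesting to know
whether the reading of a point as a server for several concurrent clients is
likewise the case, with target $\abort$, of a useful reading of continuous
maps. Such a reading is left open in \cite{HH}.

\begin{thebibliography}{99}

\bibitem{BvW} R.-J. Back and J. von Wright.
\emph{Refinement Calculus: A Systematic Introduction}. Springer, 1998.

\bibitem{CKM} F. Ciraulo, T. Kawai and S. Maschio.
Factorizing the Top--Loc adjunction through positive topologies.
\emph{Arch. Math. Logic} 60, 2021. arXiv:1812.09190.

\bibitem{CMS} F. Ciraulo, M. E. Maietti and G. Sambin.
Convergence in formal topology: a unifying notion.
\emph{J. Log. Anal.} 5, 2013. arXiv:1211.0720.

\bibitem{CS12} F. Ciraulo and G. Sambin.
A constructive Galois connection between closure and interior.
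\emph{J. Symbolic Logic} 77, 2012. arXiv:1101.5896.

\bibitem{CS18} F. Ciraulo and G. Sambin.
Embedding locales and formal topologies into positive topologies.
\emph{Arch. Math. Logic} 57:755--768, 2018.

\bibitem{CV} F. Ciraulo and S. Vickers.
Positivity relations on a locale.
\emph{Ann. Pure Appl. Logic} 167:806--819, 2016.

\bibitem{CSSV} T. Coquand, G. Sambin, J. Smith and S. Valentini.
Inductively generated formal topologies.
\emph{Ann. Pure Appl. Logic} 124:71--106, 2003.

\bibitem{HH} P. Hancock and P. Hyvernat.
Programming interfaces and basic topology.
\emph{Ann. Pure Appl. Logic} 137:189--239, 2006.
Numbering refers to the arXiv version of May 2009.

\bibitem{Hyvernat} P. Hyvernat.
Representing continuous functions between greatest fixed points of indexed
containers. \emph{Log. Methods Comput. Sci.} 17(3), 2021. arXiv:1902.10971.
Accompanying Agda module \texttt{InteractionSystems.execution}.

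\bibitem{KS} T. Kawai and G. Sambin.
The principle of pointfree continuity.
\emph{Log. Methods Comput. Sci.} 15(1), 2019. arXiv:1802.04512.

\bibitem{PS} K. Petersson and D. Synek.
A set constructor for inductive sets in Martin-L\"of's type theory.
In \emph{Category Theory and Computer Science}, LNCS 389. Springer, 1989.

\bibitem{Sambin} G. Sambin.
Some points in formal topology.
\emph{Theoret. Comput. Sci.} 305:347--408, 2003.

\end{thebibliography}
\end{document}
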